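# Algebras of level four and the structure of algebras of arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all nonassociative algebras of level at most four and dimension at least nine over an algebraically closed field of characteristic different from two. For every level $\ell$, in any dimension and characteristic, we prove that the multiplication is a sum of three explicit terms and a term involving only $O(\sqrt\ell)$ dimensions. This order is optimal. We deduce that the least level of an algebra of generation type $m$ has order $m^{3/2}$.

## 1. Introduction

This paper concerns the description of algebras of a prescribed level. No identities are imposed on the algebras. The *level*, introduced by Gorbatsevich [3], is the greatest length of a chain of proper degenerations starting at the algebra.

Level one was described in [3, 9], and level two in several varieties in [2, 4, 8]. Kaygorodov and Volkov [7] found all algebras of level two. Their list takes its final form in dimensions $n\ge5$. Volkov [11] then treated levels three to five for anticommutative Engel algebras. See [6] for a survey. It is also shown in [7] that an algebra of generation type $m\ge3$ has level at least $m$, and the authors ask whether the true estimate is linear.

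We extend the classification of [7] in two ways. The first applies to all levels. Every algebra of level two has a multiplication of the form
$$ac=f(a)c+g(c)a+M\big(\varphi(a)c+\psi(c)a\big)+b(a,c)z,$$
where $f,g,\varphi,\psi$ are linear forms, $M$ is an operator, $z$ is a vector, and $b$ is a symmetric or skew form. We prove that every algebra of level $\ell$ has this form up to a term involving $O(\sqrt\ell)$ dimensions (Theorem 4.5). This also answers the question above: the correct estimate has order $m^{3/2}$ (Theorem 4.6).

The second extension is exact. We reduce the classification of level $\ell$ in dimensions $n\ge2\ell+1$ to a problem independent of $n$ (Theorem 3.1). We then solve this problem for $\ell\le4$ (Theorem 5.4), which also gives all algebras of infinite level at most four.

The exact list does not cover characteristic two, or level four in dimensions below nine. For $\ell\ge5$ we obtain a structure theorem rather than a list.

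## 2. Preliminaries

### 2.1. Degenerations

The field $\mathbf k$ is algebraically closed. Its characteristic is arbitrary until Section 5. An algebra $A$ is a structure $\mu\in\mathcal A_n=\mathrm{Hom}(V\otimes V,V)$, where $\dim V=n$. We write $A\to B$ if $B$ lies in the closure of the $GL(V)$-orbit of $A$. The degeneration is *proper* if $A\not\cong B$.

To give *weights* $w_i$ to basis vectors $e_i$ means to use the basis $t^{w_i}e_i$ and let $t\to0$. This multiplies the structure constant $\mu_{ij}^k$ by $t^{w_i+w_j-w_k}$.

For a bilinear map $\nu$, let $\mathrm{Im}\,\nu$ be the span of its values and $\mathrm{Ann}\,\nu$ its two-sided annihilator. For $f,g\in V^*$ put
$$\sigma_{f,g}(a,c)=f(a)c+g(c)a.$$
If $(f,g)\ne0$, then $\dim\mathrm{Im}\,\sigma_{f,g}\ge n-1$. For linear forms $x,y$ and scalars $(\alpha,\beta)\ne(0,0)$ we write
$$x^2=x\otimes x,\quad xy=x\otimes y+y\otimes x,\quad [xy]=x\otimes y-y\otimes x,\quad x\circ y=\alpha x\otimes y+\beta y\otimes x.$$

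### 2.2. Data

A *datum* $D$ consists of finite-dimensional spaces $S,Z$, a bilinear map $\nu:S\times S\to Z$, forms $f,g\in S^*$, and a linear map $\pi:Z\to S$. Put $\Phi=\langle f,g\rangle$ and $\Gamma=GL(S)\times GL(Z)$.

The *reduction* of $D$ replaces $Z$ by $\mathrm{Im}\,\nu$ and $S$ by $S/(\mathrm{Ann}\,\nu\cap\ker f\cap\ker g)$. For a reduced datum put $|D|=\dim S+\dim Z$.

If $n\ge\dim S+\dim Z$, then $\pi=pi$ for an injection $i:Z\to V$ and a surjection $p:V\to S$. The pair $(i,p)$ is unique up to $GL(V)$. Let $A_n(D)$ be the algebra with multiplication
$$\sigma_{fp,gp}+i\nu(p\,\cdot,p\,\cdot).$$
Up to isomorphism, it depends only on the reduction of $D$.

**Lemma 2.1.**

1. *If $\dim Z\le n-2$, the degenerations of $A_n(D)$ are exactly the algebras $A_n(D')$ with $D'\in\overline{\Gamma D}$.*
2. *Let $D_1,D_2$ be reduced and $A_n(D_1)\cong A_n(D_2)$. If $\dim Z_1+\dim Z_2\le n-2$, or if $\Phi_1=\Phi_2=0$, then $D_1\cong D_2$.*

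*Proof.* (1) Take $V=S\oplus Z\oplus K$, the projection $p$, and $i(z)=\pi(z)+z$. This gives a morphism from data to $\mathcal A_n$ that sends orbits into orbits, which proves one inclusion.

Conversely, consider the tuples $(N,I,f,g,\nu)$, where $N,I\subset V$, $\operatorname{codim}N=\dim S$, $\dim I=\dim Z$, $f,g\in(V/N)^*$, and $\nu:V/N\times V/N\to I$. They form a vector bundle over a product of Grassmannians. Its map to $\mathcal A_n$ is linear and injective on each fibre, so it is proper. Hence every degeneration of $A_n(D)$ lifts to the orbit closure of a lift of $A_n(D)$. Near the lifted point, trivialize $V/N$ and $I$. This gives a morphism to the space of data that sends the orbit into $\Gamma D$, and the claim follows.

(2) Identify the two algebras. The difference of their $\sigma$-terms is zero or has image of dimension at least $n-1$, so it is zero. A reduced datum is determined by the two summands of the multiplication. $\square$

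From now on, data are compared through their reductions. Define $D\to D'$ and $\mathrm{lev}(D)$ by means of $A_n(D)$ with $n$ large. For reduced $D$ and $n\ge\max(3,|D|)$, the lemma gives
$$\mathrm{lev}\,A_n(D)=\mathrm{lev}(D)\qquad\text{if }2\dim Z\le n-2\text{ or }\Phi=0.\tag{2.1}$$

The first part of the next lemma is the usual Borel subgroup argument, cf. [5].

**Lemma 2.2.**

1. *For every Borel subgroup $B\subset\Gamma$, we have $\mathrm{lev}(D)\le\dim BD$.*
2. *Suppose $f,g$ are linear combinations of the trace forms $a\mapsto\operatorname{tr}\pi\nu(a,\cdot)$ and $a\mapsto\operatorname{tr}\pi\nu(\cdot,a)$. Then replacing $f,g$ by zero does not change the level.*

*Proof.* Since $\overline{\Gamma D}=\Gamma\,\overline{BD}$, a chain of proper degenerations lifts to a chain of $B$-orbits of decreasing dimensions. In (2), the pair $(f,g)$ is an equivariant polynomial function of $(\nu,\pi)$, compatible with reduction. $\square$

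### 2.3. Spaces of bilinear forms

Attach to $D$ the space of forms $P=\{\xi\nu:\xi\in Z^*\}$. Its *support* is $T_P=(\mathrm{Ann}\,\nu)^\perp$, and we put $d_P=\dim T_P$. We identify $P$ with the datum having $\Phi=0$ and $\pi=0$. Its degenerations are the subspaces of the limits of $GL(S)P$ in the Grassmannian. For any datum with $\pi=0$, restricting to a subspace of $S$ and passing to a quotient of $Z$ are degenerations.

For an algebra $A$ and a subspace $W$, put $P(W)=\{\xi\mu|_{W\times W}:\xi\in W^\perp\}$. Its dimension is $\dim(W+WW)/W$. Weights $1$ on $W$ and $2$ on a complement give $A\to A_n(P(W))$.

**Lemma 2.3.** *Suppose $T_P=S^*$, $d_P\ge2$, and $P$ is not spanned by one alternating form. Then the restriction of $P$ to a generic hyperplane has support of dimension $d_P-1$.*

*Proof.* Let $Q$ be spanned by $P$ and its transposes. Embed $S$ in $\mathrm{Hom}(Q,S^*)$ by $a\mapsto(b\mapsto b(a,\cdot))$. If $a\ne0$ lies in the annihilator of the restriction to $\ker\xi$, then the map attached to $a$ has image $\langle\xi\rangle$, and $\xi(a)=0$.

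If this happens for generic $\xi$, a dimension count shows that every $a\ne0$ is of this kind. A linear space of rank one maps with nonconstant image has a common kernel of codimension one. Here the common kernel is zero, so $\dim Q=1$. Moreover $b(a,a)=0$ for all $a$, contrary to the hypothesis. $\square$

Consequently, for any $P$ with $T_P=S^*$, the restriction to a generic $w$-dimensional subspace has support of dimension at least $w-1$.

**Lemma 2.4.** *Let $D$ be reduced and $r=\dim S-d_P$.*

1. *$D$ degenerates to a datum with the same $P$ and with $\pi=0$, $\dim\Phi=r$, $\Phi\cap T_P=0$. In that datum, replacing $f,g$ by their images under any linear map $\Phi\to S^*$ is a further degeneration. In particular, $D\to P$ and $\mathrm{lev}(D)\ge\mathrm{lev}(P)+r$.*
2. *$|D|\le2\,\mathrm{lev}(D)+1$. Also $\dim Z\le\mathrm{lev}(D)$, and equality implies $D=P$.*

*Proof.* (1) Use weight $0$ on $\mathrm{Ann}\,\nu$, weight $1$ on a complement in $S$, and weight $2$ on $Z$. Then apply endomorphisms of $S^*$ that fix $T_P$ pointwise.

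(2) The subspaces of $P$ give the second assertion. For the first, by (1) we may assume $D=P$. The claim is clear if $d_P\le1$ or $P$ is spanned by one alternating form. Otherwise restrict to a generic hyperplane, and let $\delta$ be the drop in $\dim P$. Then $|P|$ drops by $1+\delta$. By passing first through subspaces of $P$, we see that the level drops by at least $\max(1,\delta)$. Induction finishes the proof. $\square$

## 3. Dimension and level

**Theorem 3.1.** *Let $\ell\ge1$ and $n\ge2\ell+1$. Then $D\mapsto A_n(D)$ is a level-preserving bijection between isomorphism classes of reduced data of level at most $\ell$ and isomorphism classes of $n$-dimensional algebras of level at most $\ell$.*

*Proof.* By Lemmas 2.1 and 2.4 and by (2.1), the map is defined, injective and level-preserving. Let $\mathrm{lev}(A)\le\ell$. If some $P(W)$ has level $\ell$, then $A\cong A_n(P(W))$. So assume that $|P(W)|\le n-2$ and $\dim P(W)\le\ell-1$ for all $W$.

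Let $q=\max\dim P(W)$, and let $w$ be the least dimension of a subspace attaining it. For such a subspace, minimality forces the support of $P(W)$ to be $W^*$. Thus $w+q\le n-2$.

*Step 1: there is a $q$-dimensional subspace $Z$ with $ac\in Z+\langle a,c\rangle$ for generic $a,c$.* This is clear if $q=0$, so let $q>0$. For generic $v_1,\dots,v_w$ with span $W$, put $Y_w(v_1,\dots,v_w)=W+WW$. It has dimension $w+q$. If $v'$ is generic and $W'=W+\langle v'\rangle$, maximality of $q$ gives
$$W'+W'W'=Y_w(v_1,\dots,v_w)+\langle v'\rangle.\tag{3.1}$$
So for $j=w$ we have a symmetric rational map $Y_j$ to the Grassmannian of $(q+j)$-subspaces, whose value contains its arguments, and which satisfies
$$Y_j(v_1,\dots,v_{j-1},v')\subset Y_j(v_1,\dots,v_j)+\langle v'\rangle.\tag{3.2}$$

Given such a map, fix generic $v_1,\dots,v_{j-1}$ and write $Y(a)=Y_j(v_1,\dots,v_{j-1},a)$. For generic $a,a',a''$, the three subspaces meet pairwise in codimension one. The sum $Y(a)+Y(a')$ is proper and so does not contain $a''$. Therefore
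$$Y(a'')\cap Y(a)=Y(a'')\cap\big(Y(a)+Y(a')\big)=Y(a'')\cap Y(a').$$
Thus $Y(a)\cap Y(a')$ does not depend on the generic pair $a,a'$. Call it $Y_{j-1}(v_1,\dots,v_{j-1})$. Then $Y_j=Y_{j-1}+\langle v_j\rangle$, and the symmetry of $Y_j$ gives (3.2) for $Y_{j-1}$.

Continue down to $Z=Y_0$. By (3.1), $v_1v'$ lies in the proper subspace $Z+W'$. Varying $v_2,\dots,v_w$ gives $v_1v'\in Z+\langle v_1,v'\rangle$.

*Step 2: $\mu=\sigma_{f,g}+\nu$ with $\mathrm{Im}\,\nu=Z$.* Use bars for classes in $V/Z$, which has dimension at least three. For $\bar a\ne0$, the maps $c\mapsto ac$ and $c\mapsto c$ into $V/(Z+\langle a\rangle)$ are pointwise proportional. The second has rank at least two, so the first is a scalar multiple of it. Hence
$$\overline{ac}=f(a)\bar c+g_a(c)\bar a$$
with $g_a$ linear. Symmetrically, $\overline{ac}=f_c(a)\bar c+g(c)\bar a$ with $f_c$ linear. Comparing coefficients shows that $f$ and $g$ agree generically with linear forms. This gives $\mathrm{Im}\,\nu\subset Z$, and equality follows from the definition of $q$.

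*Step 3.* Let $D$ be the reduced datum defined by this decomposition. If $|D|\le n$, we are done by (2.1). Otherwise a generic complement $W$ of $Z$ embeds in $S$. Write $W=W_0\oplus W_1$ with $W_0=W\cap\mathrm{Ann}\,\nu$. Then $f,g$ span $W_0^*$.

Weights $0,1,2$ on $W_0,W_1,Z$ give $A\to A_n(D')$, where $D'$ consists of $f|_{W_0}$, $g|_{W_0}$, $\nu|_{W_1\times W_1}$ and $\pi=0$. Since $\dim W\ge w$, the restricted map still has image $Z$. The remark after Lemma 2.3 gives $|D'|\ge n-1\ge2\ell$. Hence $\mathrm{lev}(D')\ge\ell$, and $A\cong A_n(D')$. $\square$

The bound on $n$ is sharp, since an alternating form of rank $2\ell$ gives a datum of level $\ell$ with $|D|=2\ell+1$.

## 4. Algebras of arbitrary level

In this section $A$ has level $\ell\ge1$ and any dimension. All implied constants are absolute.

### 4.1. Long chains of degenerations

**Lemma 4.1.** *Let a torus $T\subset GL(V)$ fix $\mu$, and let $K$ be a closed normal subgroup of its centralizer $L$. If $\chi\in\overline{K\mu}\setminus K\mu$, then $\mu\to\chi$ is proper.*

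*Proof.* All $K$-orbits in $L\mu$ have the same dimension, so $\chi\notin L\mu$. The $L$-orbits in the $T$-fixed locus of a homogeneous space $GL(V)/H$ are open and closed in that locus [10]. Indeed, at a fixed point the tangent space $(\mathfrak{gl}(V)/\mathfrak h)^T$ is the image of $\mathrm{Lie}\,L$. Hence $\chi\notin GL(V)\mu$. $\square$

Call a structure on $V_0\oplus V_1\oplus V_2\oplus V_3$ *tripartite* if $V_1V_2+V_2V_1\subset V_3$ and all other products of components vanish. It is a tensor in $\mathbf k^2\otimes E\otimes F\otimes H$, where $(E,F,H)$ is any ordering of $(V_1^*,V_2^*,V_3)$.

Let $P\subset\mathbf k^2\otimes E\otimes F$ be the image of $H^*$. If $A$ degenerates to this structure, we say that $P$ *occurs in* $A$. By Lemma 4.1, replacing $P$ by a proper subspace, or by a boundary point of its $GL(E)$-orbit or $GL(F)$-orbit, is a proper degeneration.

**Lemma 4.2.** *Let $X,Y\subset V$ with $X\cap Y=0$. Let $\Xi\subset V^*$ vanish on $X+Y$ and on one of $XX$, $YY$. Then $A$ degenerates to the induced tripartite structure with $(V_1,V_2,V_3)=(X,Y,\Xi^*)$.*

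*Proof.* Pass to the subspace of $P(X+Y)$ defined by $\Xi$. If $\Xi$ kills $XX$, use weights $0,1,1$ on $X,Y,\Xi^*$. The other case is symmetric. $\square$

**Lemma 4.3.**

1. *Let $P$ occur in $A$ and contain $e_i\otimes f_i$ for $1\le i\le h$. Suppose that the $f_i\in F$ are independent, the $e_i\in\mathbf k^2\otimes E$ are nonzero, and $e_1,\dots,e_m$ are pairwise nonproportional. Then $mh\le2\ell$.*
2. *Let $P'\oplus P''$ occur in $A$, where $P'\subset\mathbf k^2\otimes E'\otimes F'$, $P''\subset\mathbf k^2\otimes E''\otimes F''$, $E'\cap E''=0$ and $F'\cap F''=0$. If $\dim E',\dim F'\le r$, then there is $\kappa\ge0$ with*
$$\dim P'=O(r+\kappa),\qquad \kappa(\kappa+\dim P'')\le\ell.$$
3. *The same conclusion holds if $A\to A_n(P'\oplus P'')$, where $P'$ is a space of forms with $d_{P'}\le r$, and either $P''=0$ or $P''=x\circ F''$ with $T_{P'}$, $\langle x\rangle$, $F''$ independent.*

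*Proof.* Consider a space $P=\bigoplus E_i\otimes f_i$, with $E_i\subset\mathbf k^2\otimes E$ and independent $f_i$, and a nonzero functional $\xi=\sum\theta_i\otimes f_i^*$ on it. For a nonzero subspace $C\subset\mathbf k^2\otimes E$, the number
$$n_\xi(C)=\dim\{f:C\otimes f\subset\ker\xi\}=\#\{i:E_i\supset C\}-\operatorname{rank}\{\theta_i|_C:E_i\supset C\}$$
is a $GL(F)$-invariant of $\ker\xi$. Suppose $\gamma\in\mathrm{End}\,F$ preserves $P$ and $\xi\gamma\ne0$. The operators $\gamma+t$ show that $\ker(\xi\gamma)$ is a $GL(F)$-limit of $\ker\xi$. This step is proper whenever some $n_\xi(C)$ changes.

(1) Let $P_j$ be spanned by the first $j$ tensors. Pass from $P_j$ to a hyperplane with $\theta_i\ne0$ exactly for $i=j$ and $i\le\min(m,j-1)$. Erase the $\theta_i$ with $i<j$ one at a time, ending at $P_{j-1}$. Each erasure changes $n_\xi(\langle e_i\rangle)$, unless $e_i$ is proportional to $e_j$. Hence $\ell\ge\sum_{j\le h}\min(j,m)\ge mh/2$.

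(2) By Borel's fixed point theorem, we may assume that $P'$ and $P''$ are stable under triangular changes of bases in $E',F'$ and $E'',F''$ respectively. Then $P'=\bigoplus K_{ij}\otimes e_i\otimes f_j$, where the spaces $K_{ij}\subset\mathbf k^2$ decrease in both indices. The pairs with $K_{ij}\ne0$ form a Young diagram. After possibly exchanging $E$ and $F$, at least $\dim P'/4$ of its cells satisfy $i\le j$.

Cut successive maximal squares of sides $\delta_1\ge\delta_2\ge\cdots$ from the diagram, each occupying the top rows of the next unused columns. The columns of the $s$-th square have height at most $\delta_{s-1}$. Therefore
$$\dim P'/4\le\delta_1^2+\sum_{s\ge2}\delta_{s-1}\delta_s\le2\sum_s\delta_s^2.$$
Put $k_s=\lfloor\delta_s/4\rfloor$ and $\kappa=\sum k_s^2$. Since $\delta_s^2\le16k_s^2+6\delta_s$, we get $\dim P'\le128\kappa+48r$.

The squares give $P'\supset\bigoplus E_s\otimes F_s$ with $\dim E_s=\dim F_s=\delta_s$ and independent $F_s$. For each $s$ with $k_s>0$, choose a flag
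$$E_s\supsetneq E_{s,1}\supsetneq\dots\supsetneq E_{s,2k_s},\qquad\dim E_{s,2k_s}>k_s.$$
For generic flags, $E_{s,j}\not\subset E_{s',j'}$ whenever $s\ne s'$. Let $Q=\bigoplus E_{s,j}\otimes f_{s,j}$, using the first $2k_s$ basis vectors of each $F_s$. The unused basis vectors and $P''$ provide a further summand $R=\bigoplus R_i\otimes f_i$ with $\dim R\ge\kappa+\dim P''$.

It suffices to replace one nonzero $R_i$ by a hyperplane $\ker\theta$ in at least $\kappa$ proper steps, since this can then be repeated $\dim R$ times. For each $s$, choose $k_s$ functionals whose restrictions to every $E_{s,j}$ are independent modulo an extension of $\theta$. Let $\xi$ have component $\theta$ at $R_i$, these functionals at the positions $(s,1),\dots,(s,k_s)$, and zero elsewhere. Pass from $Q\oplus R$ to $\ker\xi$.

A functional at $(s,j)$ can be moved to an empty position $(s,j+1)$ by the operator sending $f_{s,j+1}$ to $f_{s,j}$, killing $f_{s,j}$, and fixing the other basis vectors. The move changes $n_\xi(E_{s,j})$. Moving every functional by $k_s$ places takes $\kappa$ steps in total. Finally erase these functionals, leaving only $\theta$.

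(3) Replace $P'$ by a limit stable under a maximal torus of $GL(T_{P'})$. The weight spaces of the forms $x_i^2$ contribute at most $r$ to its dimension. By averaging, some partition of the basis into two sets separates the two indices for at least half of the remaining dimension. Keep these weight spaces and $P''$, and apply (2). $\square$

### 4.2. The structure theorem

Let $\mathcal M$ be the span of the left and right multiplications $L_a,R_a$ of $A$. Let $\mathcal B$ be the span of the forms $\xi\mu$ and their transposes. For an operator $N$, put $\|N\|=\min_{c\in\mathbf k}\operatorname{rank}(N-c)$.

**Lemma 4.4.** *Any two elements of $\mathcal M$ have a nontrivial linear combination $N$ with $\|N\|=O(\sqrt\ell)$. Any two elements of $\mathcal B$ have a nontrivial linear combination of rank $O(\sqrt\ell)$.*

*Proof.* Let $N_1,N_2\in\mathcal M$. They involve multiplications by a subspace $Y$ of dimension at most four. Choose a maximal sequence $(a_i,\xi_i)\in V\times V^*$, $1\le i\le m$, such that:

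- $\xi_i$ kills $Y+YY$, all $a_j$, and $Ya_j+a_jY$ for $j\ne i$;
- the vectors $(\xi_iN_1a_i,\xi_iN_2a_i)$ are nonzero and pairwise nonproportional.

The $\xi_i$ are independent, and the $a_i$ are independent modulo $Y$. Lemmas 4.2 and 4.3(1) give $m^2\le2\ell$.

The linear conditions on a further pair $(a,\xi)$ define subspaces $V_1\subset V$ and $V_2\subset V^*$ of codimension $O(m+1)$. By maximality, a product of finitely many functions $\xi(Na)$ vanishes on $\{\xi(a)=0\}\subset V_1\times V_2$. Here each $N$ is a nontrivial combination of $N_1,N_2$. If the pairing of $V_1$ and $V_2$ has rank at most one, then $n=O(m+1)$ and there is nothing to prove. Otherwise the polynomial $\xi(a)$ is irreducible and divides one factor. Then $\xi((N-c)a)=0$ on $V_1\times V_2$ for some $c$, so $\|N\|=O(m+1)$.

Now let $b_1,b_2\in\mathcal B$. They involve a subspace $\Xi\subset V^*$ of dimension at most four. Choose a maximal sequence of pairs $a_i,c_i\in\Xi^\perp$, $1\le i\le m$, such that:

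- $\Xi$ kills all products of these vectors, including squares, except $a_ic_i$ and $c_ia_i$;
- the vectors $(b_1(a_i,c_i),b_2(a_i,c_i))$ are nonzero and pairwise nonproportional.

These $2m$ vectors are independent, and again $m^2\le2\ell$. Each vector of a further pair is subject to $O(m+1)$ homogeneous equations. Let $Q$ be an irreducible component of their zero set. By maximality and irreducibility, one nontrivial combination of $b_1,b_2$ vanishes on $Q\times Q$. It then vanishes on the span of $Q$, which has codimension $O(m+1)$. $\square$

**Theorem 4.5.** *There is an absolute constant $C$ such that the multiplication of every algebra of level $\ell$ has the form*
$$\mu=\sigma_{f,g}+M\sigma_{\varphi,\psi}+b\,z+\tau,\tag{4.1}$$
*where $f,g,\varphi,\psi\in V^*$, $M\in\mathrm{End}\,V$, $z\in V$, the form $b$ is symmetric or skew, and*
$$\operatorname{codim}\mathrm{Ann}\,\tau+\dim\mathrm{Im}\,\tau\le C\sqrt\ell.$$
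*The order $\sqrt\ell$ cannot be lowered.*

*Proof.* Let $r$ be a multiple of $\sqrt\ell$ that bounds both quantities in Lemma 4.4. We may assume that $n$ exceeds any fixed multiple of $r$, since otherwise $\tau=\mu$ will do.

*Step 1: the explicit terms.* Suppose some $M\in\mathcal M$ has $\|M\|>3r$. Each $N\in\mathcal M$ then has a unique scalar $c(N)$ with $\|N-c(N)M\|\le r$. Subadditivity of $\|\cdot\|$ shows that $c$ is linear. If there is no such $M$, put $M=0$. In both cases each $N-c(N)M$ is within rank $3r$ of a scalar. Since $n>9r$, this scalar also depends linearly on $N$. We obtain linear forms for which
$$L_a-f(a)-\varphi(a)M,\qquad R_a-g(a)-\psi(a)M$$
have rank at most $3r$.

The same argument in $\mathcal B$ gives $b_0$ and $z$ with $\operatorname{rank}(\xi\mu-\xi(z)b_0)\le3r$ for all $\xi$. Here either $b_0=0$, or $\operatorname{rank}b_0>3r$ and $\operatorname{rank}(b_0^T-\varepsilon b_0)\le r$ for some $\varepsilon$. In the second case $(1-\varepsilon^2)b_0$ has rank at most $2r$, so $\varepsilon=\pm1$. Pull $b_0$ back along a projection onto the left kernel of $b_0^T-\varepsilon b_0$. The resulting form $b$ is symmetric or skew, and $\operatorname{rank}(b-b_0)\le2r$.

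Define $\tau$ by (4.1). All operators $\tau(a,\cdot)$, $\tau(\cdot,a)$ and all forms $\xi\tau$ have rank $O(r)$.

*Step 2: the image of $\tau$.* We use Flanders' observation [1]: if $N_0$ has maximal rank in a linear space of matrices, every member maps $\ker N_0$ into $\mathrm{Im}\,N_0$. It follows by differentiating the minors of $N_0+tN$. Applied to our three spaces, it gives $W_0$ of codimension $O(r)$ and $Z_0$ of dimension $O(r)$ with
$$\tau(W_0,W_0)=0,\qquad\tau(V,W_0)+\tau(W_0,V)\subset Z_0.$$
Let $V'$ be the common kernel of $f,g,\varphi,\psi$. We may assume $W_0\subset V'$ and $z\in Z_0$. Choose a complement $Y$ of $W_0$ in $V'$ with $Y\cap Z_0=0$.

On $V'$ we have $\mu\equiv\tau$ modulo $z$. Lemma 4.3(3) gives $\dim P(Y)=O(r)$, so $\dim\tau(Y,Y)=O(r)$. The image of $\tau$ lies in the sum of $\tau(Y,Y)$, $Z_0$, and the images of at most eight multiplication operators of $\tau$. It therefore has dimension $O(r)$.

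*Step 3: the annihilator of $\tau$.* Let $X$ be a complement of $W_0\cap(Y+Z_0)$ in $W_0$. Choose $\Xi\subset V^*$ that kills $X+Y+\langle z\rangle$ and is dual to $Z_0/\langle z\rangle$. It also kills $XX$. By Lemmas 4.2 and 4.3(2), the induced map $X\to\mathbf k^2\otimes Y^*\otimes\Xi^*$ has rank $O(r)$.

Its kernel $X'$ satisfies $\tau(X',Y)+\tau(Y,X')\subset\langle z\rangle$. If $z\ne0$, intersect $X'$ with both kernels of one form $\xi\tau$ with $\xi(z)\ne0$. Intersect also with the kernels of the multiplications of $\tau$ by a complement of $V'$. The result has codimension $O(r)$ and lies in $\mathrm{Ann}\,\tau$.

*Optimality.* The structures (4.1) with $\operatorname{codim}\mathrm{Ann}\,\tau+\dim\mathrm{Im}\,\tau\le s$ depend on at most $s^3+O(n^2)$ parameters. So a generic algebra of large dimension $n$ needs $s\ge n/2$, while its level is at most $n^2$. $\square$

### 4.3. Generation type and level

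The *generation type* $G(A)$ is the greatest dimension of a one-generated subalgebra of $A$.

**Theorem 4.6.** *There are absolute constants $c_1,c_2>0$ such that, for every $m\ge2$, the least level of an algebra of generation type $m$ lies between $c_1m^{3/2}$ and $c_2m^{3/2}$.*

*Proof.* Let $a$ generate an $m$-dimensional subalgebra of $A$. Write $\mu$ as in (4.1), and put $\sigma'=\sigma_{\varphi,\psi}$ and $Z_0=\langle z\rangle+\mathrm{Im}\,\tau$. The subalgebra lies in $\mathbf k[M](\langle a\rangle+Z_0)$. We may assume that $m$ exceeds a large multiple of $\sqrt\ell$. Then $\sigma'\ne0$ and $\|M\|\ge m/2$.

*Step 1: after changing $M$ and $\tau$, we have $\dim Z_0=O(\ell/m)$.* Let $s$ be the dimension of $\{\xi\tau:\xi(z)=0\}$ modulo the forms $\eta\sigma'$, $\eta\in V^*$. Moving a term $M'\sigma'$ from $\tau$ to $M\sigma'$ achieves $\dim Z_0\le s+1$. So it suffices to bound $s$, which we do in the original decomposition.

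Let $W$ be a generic subspace of dimension $h=\lfloor\|M\|/4\rfloor$. It maps onto $V/(\mathrm{Ann}\,\tau\cap\ker\varphi\cap\ker\psi)$, and $\dim(W+MW+Z_0)=2h+\dim Z_0$. For the latter, choose basis vectors one at a time. At each step the forbidden vectors form a one-parameter family of subspaces of codimension at least two.

Thus $P(W)$ contains all $\eta\sigma'|_W$ and all $\xi\tau|_W$ with $\xi(z)=0$. If $\xi\tau|_W=\eta\sigma'|_W$, then $\eta|_W$ factors through the above quotient, so the relation extends to $V$. Hence $\dim P(W)\ge h-1+s$. In particular $m=O(\ell)$.

Take a Borel-fixed limit of $P(W)$ together with the line spanned by $(\varphi,\psi)|_W$. We get a space $P_0\supset x_1\circ W^*$, where $x_1,\dots,x_h$ is a basis adapted to the Borel subgroup. Let $r\ge2$ be minimal such that $P_0$, modulo $x_1\circ W^*$, involves only $x_1,\dots,x_r$.

If $r\ge3$, Borel stability gives $e\otimes x_j,\ e'\otimes x_j\in P_0$ for $3\le j\le r$. Here $e,e'\in\mathbf k^2\otimes\langle x_1,x_2\rangle$ are independent and $e\otimes x_j=x_1\circ x_j$. Lemma 4.3(1) then gives $(r-2)(h-2)\le2\ell$. So in all cases $r=O(\ell/m)$ and $r\le h/2$.

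The forms of $P_0$ in $x_2,\dots,x_r$ make up a space $P'$ of dimension at least $s-r$. Lemma 4.3(3), with $P''=x_1\circ\langle x_{r+1},\dots,x_h\rangle$, gives $s=O(\ell/m)$.

*Step 2: degeneration to a nilpotent operator.* Use the new decomposition. Choose $a_0$ with $(\alpha,\beta)=(\varphi(a_0),\psi(a_0))\ne0$, and put
$$V_1=\langle a_0\rangle,\qquad V_2=\langle a_0,Ma_0,a\rangle+Z_0,\qquad V_{j+1}=V_j+MV_j\quad(j\ge2).$$
This sequence stabilizes at some $V_J$ of dimension at least $m$. Give weight $j$ to a complement of $V_{j-1}$ in $V_j$, and weight $J+1$ to a complement of $V_J$.

Since $V_iV_j\subset V_{\max(i,j)+1}$, the limit exists and only products with $a_0$ survive. Next give weight $0$ to $a_0$ and weight $-1$ to the other basis vectors, which kills $a_0a_0$. What remains is
$$a_0c=\alpha Nc,\qquad ca_0=\beta Nc,$$
where $N$ is nilpotent on a space of dimension at least $m-1$ and has at most $\dim Z_0+2$ Jordan blocks.

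Let $\lambda$ be its Jordan partition. Closures of nilpotent conjugacy classes are ordered by dominance. By Lemma 4.1, every dominance chain descending from $\lambda$ has length at most $\ell$.

*Step 3: a chain of partitions.* Put $q=\max(\dim Z_0+2,\lceil\sqrt m\rceil)$ and $k=\lfloor(m-1)/2q\rfloor$. Suppose $k\ge2$. The conjugate of $\lambda$ is dominated by a partition with exactly $k$ parts, all distinct and greater than $q$.

In a partition with $i$ distinct parts, move one box from row $2$ to row $1$, then from row $3$ to row $2$, and so on. These are $i-1$ steps upwards in dominance. The parts are again distinct, and the last part has decreased by one. Repeating this gives $\ell\ge qk(k-1)/2$.

Thus $m^2=O(\ell q)$. This also holds if $k<2$, because then $m=O(q)$, while $m=O(\ell)$. Since $q=O(\ell/m+\sqrt m)$, we obtain $m^{3/2}=O(\ell)$.

*Step 4: the upper bound.* The algebra with products $e_ie_1=e_{i+1}$, $1\le i<m$, has generation type $m$. Its nonzero degenerations have the form $ac=\psi(c)Na$, with $N$ nilpotent and $\psi N=0$. Such an algebra is determined by the Jordan partitions of $N$ on $V$ and on $\ker\psi$. Both partitions weakly decrease under degeneration. Dominance chains of partitions of $m$ have length $O(m^{3/2})$ by [12], so this algebra has level $O(m^{3/2})$. $\square$

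## 5. Classification of algebras of level four

From now on $\operatorname{char}\mathbf k\ne2$. We write data as $(\Phi;\nu)$ in the notation of Section 6. In particular, $F=x^2+x\circ y$, and $\eta_m$ is a skew form of rank $2m$. The symmetric and skew parts of a form $b$ are $b^+$ and $b^-$.

### 5.1. Spaces of forms of low levels

**Proposition 5.1.** *The nonzero spaces of forms of level at most four are the entries of the table that have $\Phi=0$ and contain none of the vectors $e_x,e_y,e_u,e_v$. Their levels are as indicated there.*

*Proof.* Write $d=d_P$, and take $S^*=T_P$ unless stated otherwise.

**(a) One form $b$.** A skew form has level $d/2$, and a symmetric form has level $d$. For each $d$ there is one class with $\operatorname{rank}b^+=1$. Its proper degenerations are skew or of the same kind with smaller $d$, so its level is $d$. The nonskew forms with $d=2$ are the forms $F$, which have level two [7].

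Let $d=3$, $\operatorname{rank}b^+\ge2$ and $b^-\ne0$. According to whether the radical of $b^-$ is isotropic or not, we obtain
$$xu+[xy],\qquad xu+y^2+[xy],\qquad\text{or}\qquad u^2+F\quad(\alpha\ne\beta).$$
The first is the only class with $d=3$ that vanishes on a plane. This condition is closed, so its level is three.

Each of the others has an isotropic vector $a$ with $b^+(a,\cdot)$ and $b^-(a,\cdot)$ independent. Weight $0$ on $a$ and weight $1$ on a complement and on $Z$ degenerate it to $xu+[xy]$. Their isometry groups are all one-dimensional, so there are no proper degenerations among them. They have level four.

Let $d\ge4$, with the same conditions on $b^\pm$. If the generic three-dimensional restriction vanished on a plane, then $b^+$ would be a product of two linear forms and $b$ would vanish on the kernel of one of them. This would give $d\le3$. Hence, by Lemma 2.3, that restriction has level four, and $\mathrm{lev}(P)\ge5$.

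**(b) $P$ is skew and $\dim P\ge2$.** If all its forms are decomposable, then $P=\langle[xy_1],\dots,[xy_m]\rangle$ or $P=\langle[xy],[xu],[yu]\rangle$. All proper degenerations are of the first kind and have smaller dimension. The levels are $m$ and $3$.

For $d\le4$, regard $P$ as a subspace of $\Lambda^2\mathbf k^4$. Let $k=\dim P$, and let $r$ be the rank of the Pfaffian on $P$. By Witt's theorem, $(k,r)$ determines the orbit, except for the two closed orbits with $(k,r)=(3,0)$. Neither number increases under degeneration. For $k\le3$ we can lower $r$ one unit at a time, using subspaces of
$$\langle[xy]+\varepsilon_1[uv],\ [xu]+\varepsilon_2[yv],\ [xv]+\varepsilon_3[yu]\rangle.$$
So the level is $k+r$. The pairs $(2,1)$, $(2,2)$, $(3,1)$ give the remaining skew entries. If $k\ge4$, then $r\ge2$, and $P$ contains a space of level at least five.

Suppose $d\ge5$ and $P$ contains an indecomposable form. By restriction assume $d=5$. The Pfaffians of the restrictions to hyperplanes form a linear space of quadratic forms on $P$. If all had rank at most one, we would have $P=P_0\oplus\langle b\rangle$ with $P_0\wedge P=0$ and $\operatorname{rank}b=4$. Every form of $P_0$ would then be supported in the support of $b$, contradicting $d=5$. So some restriction has $k,r\ge2$, and $\mathrm{lev}(P)\ge5$.

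**(c) $d=2$ and $\dim P\ge2$.** A pencil has the form $\langle s_2,s_1+\gamma[xy]\rangle$ with $s_1,s_2$ symmetric. If $s_2$ is nondegenerate, make $s_1$ orthogonal to it with respect to the discriminant. If $s_2=x^2$, complete the square in $s_1$. We obtain
$$\langle x^2,x\circ y\rangle,\qquad\langle x^2+y^2,x\circ y\rangle,\qquad\langle xy,x^2+[xy]\rangle,\qquad\langle x^2,y^2+[xy]\rangle.\tag{5.1}$$
The first family consists of the Borel-fixed pencils. They contain a form $F$ and have level three. Every other pencil degenerates to one of them.

Under $PGL_2=SO_3$, the Plücker vector of the pencil is a pair $(p,q)\in\mathbf k^3\oplus\mathbf k^3$, with $p$ proportional to $s_1\times s_2$ and $q$ proportional to $\gamma s_2$. Its Gram matrix vanishes only for the first family. For the second family, $\langle p,q\rangle$ is nondegenerate. A limit with nonzero Gram matrix has a proportional Gram matrix and satisfies the same linear relations, so it lies in the same orbit by Witt's theorem. Hence the second family has level four.

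The last two pencils degenerate properly to $\langle xy,[xy]\rangle$ and $\langle x^2,y^2\rangle$, which belong to the second family. Their levels are at least five.

If $\dim P\ge3$, then $P$ contains a pencil with two independent squares or with no nonzero square. Such a pencil is not in the first family, so $\mathrm{lev}(P)\ge5$.

**(d) $P$ is nonskew, $\dim P\ge2$ and $d\ge3$.** The restriction to a generic plane has dimension at least two. Otherwise, for generic $a$, every $b\in P$ with $b(a,a)=0$ would vanish on all planes through $a$. A nonzero such $b$ would be skew, and would then have every generic vector in its radical.

By (c) and Lemma 2.3, $\mathrm{lev}(P)\ge d+1$. Assume $\mathrm{lev}(P)=4$. Then $d=3$. Moreover $P$ is a pencil, since it contains a nonskew pencil with the same support. Its generic plane restriction is of the type $\langle x^2,x\circ y\rangle$. We show that $P$ degenerates to, and hence is isomorphic to, one of
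$$\langle x^2,[yu]\rangle,\qquad\langle x^2,xu+[xy]\rangle,\qquad\langle x^2+x\circ u,\ x\circ y\rangle.\tag{5.2}$$

Suppose first that $P$ contains a nonzero skew form $b_2$. The plane restrictions force $P=\langle x^2+b_1,b_2\rangle$ with $b_1$ skew. If $b_2=[yu]$, scaling $y,u$ to zero gives the first pencil. Otherwise we may take $b_2=[xy]$, and $b_1=[xu]$ or $[yu]$. Substituting $x+ty$ for $y$ gives the third pencil in the limit.

If $P$ contains no nonzero skew form, its symmetric parts make up a pencil of conics with a base point on the generic line. They therefore equal $xl$, where $l$ runs over a plane $L\subset S^*$. On a generic plane, the member with symmetric part $x^2$ has zero skew part.

- If $x\in L$, then $P=\langle x^2,xu+[xy]\rangle$ or $\langle x^2,xu+[uy]\rangle$. The substitution $(u,y)\mapsto(x+tu,ty)$ degenerates the latter to the former.
- If $x\notin L$, let $b_l$ be the skew part accompanying $xl$. Then $b_l\wedge(l-x)=0$ for all $l$. Separating degrees in $l$ gives $b_l=\gamma[xl]$ with $\gamma$ constant. This is the third pencil with $\alpha+\beta\ne0$.

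It remains to bound the levels in (5.2). The three pencils satisfy, respectively, the following closed conditions:

- they are spanned by a square and a skew form;
- they contain $x^2$ and vanish on $\ker x$, for some $x\ne0$;
- they lie in $\langle x^2\rangle+x\circ S^*$, for some $x\ne0$.

In each case, any other pencil satisfying the condition is $\langle x^2,x\circ y\rangle$ or $\langle[xy],[xu]\rangle$. All the individual forms involved have level at most three by (a). So the three pencils have level four. $\square$

### 5.2. Data of low levels

Let $D$ be reduced with $\Phi\subset T_P$, so that $S^*=T_P$. It is determined by $P$ and the vector
$$e=(f,g,\omega)\in S^*\oplus S^*\oplus(P\otimes S),\qquad\omega=\pi\nu.$$
Let $H_P\subset GL(S)$ be the stabilizer of $P$. Call $e\ne0$ *extremal* if it is an eigenvector of a Borel subgroup of $H_P$.

**Lemma 5.2.** *The degenerations of $D$ that preserve the class of $P$ correspond to the points of $\overline{H_Pe}$. If $e\ne0$, this closure contains an extremal vector. If $e$ is extremal, it equals $H_Pe\cup\{0\}$.*

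*In particular, let $\mathrm{lev}(P)=3$. Then $\mathrm{lev}(D)=4$ if and only if $e$ is extremal and all degenerations of $D$ that change $P$ have level at most three.*

*Proof.* The first statement holds because the orbit map of $\nu$ is flat, and hence remains open after base change. Since $H_P$ contains the scalars, $\overline{H_Pe}$ is a cone. Borel's fixed point theorem gives an extremal vector in it. The orbit of an extremal line is closed. $\square$

**Proposition 5.3.** *The nonzero reduced data of level at most four are those of the table, with the levels indicated there.*

*Proof.* Since $D\to P$, it remains to consider $\mathrm{lev}(P)\le3$. If $P=0$, the level is $\dim\Phi$. When $\nu=bz$, put $\bar z=\pi(z)$ and $\theta=b(\bar z,\cdot)$. The trace forms are then $\theta$ and $b(\cdot,\bar z)$.

**1. $P=\langle x^2\rangle$ or $\langle F\rangle$, and $\dim S\le2$.** By Lemma 2.2(1), the level is at most two if $\dim S=1$, and at most four if $\dim S=2$. For $\dim S=1$ it equals two exactly when $e\ne0$.

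If $P=\langle x^2\rangle$ and $\dim S=2$, Lemma 2.4 gives
$$D\to(\langle y\rangle;x^2z)\to(\langle x\rangle;x^2z).$$
The middle datum has a one-dimensional stabilizer, so its level is three. All other such $D$ have level four.

Let $P=\langle F\rangle$. The identity component of $H_P$ is a two-dimensional torus if $\operatorname{rank}F^+=2$. Otherwise it is generated by the scalars and the maps $y\mapsto y+cx$. In both cases, $e\ne0$ is extremal exactly when some isotropic line contains $\bar z$ and is killed by $\Phi$. These are the data $(\langle x\rangle;Fz)$ and $(\Phi;Fe_y)$ with $\Phi\subset\langle x\rangle$. They have level three by Lemma 2.2(1). All other $e\ne0$ give level four.

**2. $P=\langle[xy]\rangle$ and $\dim S\le3$.** If $\dim S=2$, then $H_P=GL_2$ acts on the triple of linear forms $(f,g,\theta)$. The level is $1+\dim\langle f,g,\theta\rangle\le3$.

If $\dim S=3$, take two independent combinations of $f,g$, one equal to $u\notin T_P$ and the other to some $\varphi\in T_P$. The condition $\varphi\wedge b=0$ is closed. As in Lemma 5.2, the degenerations that retain $\dim S=3$ are described by the action of $GL(T_P)$ on
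$$(\varphi,\theta,u\omega)\in T_P\oplus T_P\oplus\Lambda^2T_P.$$
All other degenerations have level at most three.

If this triple is zero, then $D=(\langle u\rangle;[xy]z)$. Its proper degenerations have $\pi=0$, $\dim\Phi\le1$ and $\dim S\le2$, and its level is three. If the triple is nonzero, the level is four exactly when the boundary of its orbit is $\{0\}$. This means that $\varphi=\theta=0$, or that $\dim\langle\varphi,\theta\rangle=1$ and $u\omega=0$. We obtain
$$(\langle u\rangle;[xy]e_u),\quad(\langle u\rangle;[xy]e_y),\quad(\langle x,u\rangle;[xy]z),\quad(\langle x,u\rangle;[xy]e_y).$$

**3. $P=\langle\eta_m\rangle$, $m=2,3$, and $\Phi\subset T_P$.** If $\Phi\subset\langle\theta\rangle$, we may put $\Phi=0$ by Lemma 2.2(2). The datum is then determined by the rank and by whether $\theta=0$. Its level is $m+1$ when $\theta\ne0$.

Otherwise choose a Lagrangian subspace of $S^*$ that contains $\theta$ but not $\Phi$. Scale it to zero, fixing a Lagrangian complement. Repeating if necessary gives $D\to(\langle x\rangle;\eta_mz)$. For $m=2$ this datum degenerates to $(\langle x\rangle;[yu]z)$, and all its proper degenerations have level at most three by case 2. So its level is four. For $m=3$ it is at least five.

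**4. $P=\langle[xy_1],\dots,[xy_m]\rangle$, $m=2,3$, and $\Phi\subset T_P$.** For $a\in K=\ker x\subset S$, write
$$\omega(e_x,a)=Na+c(a)e_x,\qquad N\in\mathrm{End}\,K.$$

First let $c=0$ and $\Phi\subset\langle x\rangle$. Then $A_n(D)$ has generation type one and a square-zero ideal of codimension one. Its level is computed in [7, Section 4] as follows. Add, part by part, the Jordan partitions of $L_{e_x}$ on the ideal over all eigenvalues. Take the greatest length of a dominance chain descending from the sum, and add one unless the algebra is nilpotent. Here nilpotency means that $\Phi=0$ and $N$ is nilpotent.

For scalar $N$ the sum is $(2^m,1,\dots)$, with chain length $m$. For nonscalar $N$ and $m=2$ it is $(3,1,\dots)$, with length three. For nonscalar $N$ and $m=3$ it is $(3,2,1,\dots)$ or $(4,1,\dots)$, with length four or five. So all these data have level at most four when $m=2$. When $m=3$, we must have $N$ scalar, or $\Phi=0$ and $N$ nilpotent of rank one. These are the corresponding entries of the table.

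Next let $c\ne0$. Replacing $e_x$ by $e_x+a$ replaces $N$ by $N-a\otimes c$. So we may take $N$ nonscalar with nonzero trace. Weight $1$ on $K$ gives a proper degeneration to a nonnilpotent datum of level at least four. Thus $D$ is nonnilpotent and has level at least five.

Finally let $c=0$ and $\Phi\not\subset\langle x\rangle$. Giving weight $1$ to $e_x$, and then lowering $\dim\Phi$ if necessary, yields $(\langle y_1\rangle;\sum[xy_i]z_i)$. For $m=2$ this degenerates to $(\langle y_1\rangle;[xy_2]z_2)$, of level three. Each proper degeneration has $\pi=0$ and $\dim\Phi\le1$, and has either $\Phi\subset\langle x\rangle$ or $\dim P\le1$. So the level is four. For $m=3$ it is at least five.

**5. The remaining data with $\Phi\not\subset T_P$.** Apply Lemma 2.4(1). If $\mathrm{lev}(P)=1$, then $r=2$, and $D$ degenerates properly to $(\langle x,y\rangle;x^2z)$ or $(\langle x,u\rangle;[xy]z)$. If $\mathrm{lev}(P)\ge2$, then $D$ degenerates properly to a datum with $\pi=0$ and $\Phi$ any prescribed line of $T_P$. The line can be chosen to give level at least four, by cases 1, 3 and 4 when $\mathrm{lev}(P)=2$. So $\mathrm{lev}(D)\ge5$ throughout.

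In the remaining cases $\mathrm{lev}(P)=3$ and $\Phi\subset T_P$, and we apply Lemma 5.2.

**6. $P=\langle b\rangle$ with $b=xy+u^2$, $u^2+[xy]$ or $xu+[xy]$.** The first two forms are nondegenerate, so $e$ can be identified with $(f,g,\theta)$. Up to $H_P$, extremality means that all three are multiples of $x$ or, for the second form, that all three are multiples of $u$.

For the third form, $H_P$ is generated by scaling $x$, scaling $y,u$ together, and $y\mapsto y+cx$. An extremal vector has either $\Phi\subset\langle x\rangle$ and $\bar z\in\langle e_y,e_u\rangle$, or $\Phi=\langle u\rangle$ and $\bar z=0$.

The data $(\langle x\rangle;(xy+u^2)z)$ and $(\langle x\rangle;(u^2+[xy])z)$ restrict to data of level four on the planes $y=x$ and $u=y$ respectively. They are therefore excluded.

For the other extremal data, consider a degeneration that changes $P$. It has $d_P\le2$. If $\bar z\ne0$, we first put $\Phi=0$ by Lemma 2.2(2). Then one of the following conditions is inherited:

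- $\Phi=0$ and $b(\bar z,\bar z)=0$;
- $\Phi=0$, $b^-(\bar z,\cdot)=0$ and $\operatorname{rank}b^+\le1$;
- $\pi=0$, $\dim\Phi\le1$, and $b^+$ vanishes on $\Phi^\perp$ if $\Phi\ne0$.

By cases 1 and 2, each condition forces level at most three. So these extremal data have level four.

**7. $P=\langle x^2,x\circ y\rangle$.** Here $H_P$ is the three-dimensional group stabilizing $\langle x\rangle$. Invariance under $y\mapsto y+cx$ means that $\Phi\subset\langle x\rangle$ and
$$\omega=\gamma\,x^2e_y+\delta\big((\alpha+\beta)x^2e_x+(x\circ y)e_y\big).$$
The weight of the first summand differs from the common weight of $f$, $g$ and the second summand. So an extremal vector has $\gamma=0$, or has $\delta=0$ and $\Phi=0$. Its stabilizer is solvable of dimension two. Lemma 2.2(1) bounds the level by $6-2=4$.

**8. $P=\langle[xy],[xu],[yu]\rangle$ or $\langle[xy],[xu]+[yv]\rangle$.** In the first case $H_P=GL_3$, and $P\otimes S$ is a determinant twist of $\Lambda^2S\oplus\mathrm{Sym}^2S$. An extremal vector has either $\Phi\subset\langle x\rangle$ and $\omega=\delta\sigma_{x,-x}$, or $\Phi=0$ and $\omega=[xy]e_u$.

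In the second case $H_P$ contains $1+J$ for every map $J:\langle e_x,e_y\rangle\to\langle e_u,e_v\rangle$, extended by zero. Write $\omega=[xy]a+([xu]+[yv])a'$. Invariance under these maps gives $\Phi\subset\langle x,y\rangle$, $Ja'=0$ and $Ja=\lambda(J)a'$, where $\lambda$ is a nonzero linear function. Hence $a\in\langle e_u,e_v\rangle$ and $a'=0$. Scaling $u,v$ separates the weight of $\omega$ from those of $f,g$. So an extremal vector has either $\Phi=\langle x\rangle$ and $\omega=0$, or $\Phi=0$ and $\omega=[xy]e_u$.

In both cases the datum with $\omega=0$ degenerates properly to $(\langle x\rangle;[xy]z+[yu]z')$, which has level four. It is excluded.

The data with $\omega=[xy]e_u$ are nilpotent and anticommutative. Their degenerations that change $P$ have level at most three by cases 2–4. So they have level four.

For $\omega=\sigma_{x,-x}$, a trace form equals $2x$, so we may put $\Phi=0$. Every limit has $\omega=\sigma_{x',-x'}$ for some $x'$. If the limit changes $P$, it is a space of forms of level at most two when $x'=0$. When $x'\ne0$, it is $(0;[xy]e_y+[xu]e_u)$, of level three. So this datum also has level four. $\square$

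### 5.3. The classification

Theorem 3.1 and Proposition 5.3 give the following result. For $\ell=2$ it is the list of [7] for $n\ge5$.

**Theorem 5.4.** *Let $\operatorname{char}\mathbf k\ne2$, $1\le\ell\le4$ and $n\ge2\ell+1$. An $n$-dimensional algebra has level $\ell$ if and only if it is isomorphic to an algebra with multiplication*
$$ac=f(a)c+g(c)a+\nu(a,c),$$
*where $\Phi=\langle f,g\rangle$ and $\nu$ appear at level $\ell$ in the table. Two such algebras are isomorphic if and only if their reduced data are isomorphic.*

The *infinite level* of $A$, defined in [4], is the level of $A\oplus\mathbf k^N$ for large $N$, where $\mathbf k^N$ has zero multiplication. Such sums correspond to data with $\Phi=0$.

**Corollary 5.5.** *Let $\operatorname{char}\mathbf k\ne2$ and $1\le\ell\le4$. Up to direct summands with zero multiplication, the algebras of infinite level $\ell$, in any dimension, are the entries at level $\ell$ with $f=g=0$.*

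Seven entries at level four are nilpotent and anticommutative, in agreement with the seven algebras of infinite level four found in [11].

**Corollary 5.6.** *For $\operatorname{char}\mathbf k\ne2$ and $n\ge9$, the algebras of level at most four do not form a closed subset of $\mathcal A_n$.*

*Proof.* The orbits of the second family in (5.1) are dense in the four-dimensional Grassmannian of pencils, since the other orbits fill a set of dimension at most three. This family has level four, while the last two pencils have level at least five. $\square$

## 6. Table of algebras of the first four levels

The letters $x,y,u,v,x_i,y_i$ denote distinct coordinate functions of a basis of $V$, and $e_x,e_y,e_u,e_v$ are the corresponding basis vectors. The letters $z,z',z'',z_i$ denote further basis vectors. For example, $[xy]e_u+x^2z$ has the products $e_xe_y=-e_ye_x=e_u$ and $e_xe_x=z$.

We put $F=x^2+x\circ y$ and $\eta_m=[xy]+\sum_{i=2}^m[x_iy_i]$. The scalars $(\alpha,\beta)\ne(0,0)$ and $\gamma,\delta$ are arbitrary, and $f,g$ are any two forms spanning the indicated space $\Phi$. Different parameter values in one entry may give isomorphic algebras. Entries are separated by semicolons.

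| Level | $\Phi$ | $\nu$ |
|---|---|---|
| 1 | $0$ | $x^2z$; $[xy]z$ |
| 1 | $\langle x\rangle$ | $0$ |
| 2 | $0$ | $Fz$; $\eta_2z$; $[xy]z+[xu]z'$ |
| 2 | $\langle x\rangle$ | $x^2z$; $[xy]z$ |
| 2 | $0$ or $\langle x\rangle$ | $x^2e_x$; $[xy]e_y$ |
| 2 | $\langle x,y\rangle$ | $0$ |
| 3 | $0$ | $(xy+u^2)z$; $(u^2+[xy])z$; $(xu+[xy])z$; $\eta_3z$ |
| 3 | $0$ | $x^2z+(x\circ y)z'$; $[xy]z+([xu]+[yv])z'$; $[xy]e_u+[xu]z$ |
| 3 | $0$ | $[xy]z+[xu]z'+[xv]z''$; $[xy]z+[xu]z'+[yu]z''$ |
| 3 | $\langle x\rangle$ | $Fz$; $y^2z$; $[yu]z$; $[xy]e_x$; $[xy]z+[xu]z'$ |
| 3 | $0$ or $\langle x\rangle$ | $Fe_y$; $\eta_2e_y$; $[xy]e_y+[xu]e_u$ |
| 3 | $\langle x,y\rangle$ | $[xy]z$; $[xy]e_y$ |
| 4 | $0$ | $(u^2+F)z$ with $\alpha\ne\beta$; $(xu+y^2+[xy])z$; $(xy+uv)z$; $(x^2+\eta_2)z$; $\eta_4z$ |
| 4 | $0$ | $(x^2+y^2)z+(x\circ y)z'$; $x^2z+[yu]z'$; $x^2z+(xu+[xy])z'$; $(x^2+x\circ u)z+(x\circ y)z'$ |
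| 4 | $0$ | $[xy]z+[uv]z'$; $[xy]z+[xu]z'+([xv]+[yu])z''$; $\sum_{i=1}^4[xy_i]z_i$ |
| 4 | $0$ | $x^2e_y+(x\circ y)z$; $[xy]e_u+([xu]+[yv])z$; $[xy]e_u+[xu]z+[xv]z'$; $[xy]e_u+[xu]z+[yu]z'$ |
| 4 | $\langle x\rangle$ | $[yu]e_x$; $[yu]e_u$; $\eta_2z$; $(x^2+[yu])z$; $(xu+[xy])z$; $(xu+[uy])z$ |
| 4 | $\langle x\rangle$ | $x^2z+(x\circ y)z'$; $[xy]z+[yu]z'$; $[xy]e_u+[xu]z$; $[xy]z+[xu]z'+[xv]z''$ |
| 4 | $0$ or $\langle x\rangle$ | $\eta_3e_y$; $(xy+u^2)e_y$; $(u^2+[xy])e_y$; $(x^2+[yu])e_x$; $(xu+[xy])(\alpha e_y+\beta e_u)$ |
| 4 | $0$ or $\langle x\rangle$ | $x^2((\alpha+\beta)e_x+z)+(x\circ y)e_y$; $[xy]\,(\alpha e_y+e_u)+[xu]\,(\beta e_u+z)$ |
| 4 | $0$ or $\langle x\rangle$ | $[xy]e_y+[xu]e_u+[xv]e_v$; $[xy]e_y+[xu]e_u+[yu]z$ |
| 4 | $\langle x,u\rangle$ | $[xy]z$; $[xy]e_y$ |
| 4 | any subspace of $\langle x,y\rangle$ | $x^2(\gamma e_x+\delta e_y+z)$; $F(\gamma e_x+\delta e_y+z)$ |

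From the last row one omits the data already listed at a lower level. They are identified in case 1 of the proof of Proposition 5.3.
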